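\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Matching tangencies in regular homotopies]
{Matching tangencies in regular homotopies \\ of surfaces and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matching tangency of an oriented surface immersed in $\R^3$ is a self-tangency
at which the orientations of the two sheets agree. Nowik's order one invariant $M$
counts them mod 2 along a regular homotopy. We show that any two regularly homotopic
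stable immersions of a closed connected surface can be joined with at most three matching
tangencies, and with at most two if their values of $M$ agree. After one fixed local
modification of each immersion, $M$ is the only obstruction to avoiding matching
tangencies altogether. This is the case $n=2$ of a cancellation theorem for
hypersurfaces in $\R^{n+1}$, $n\geq 2$.

The modification is necessary: two embedded surfaces can be joined without matching
tangencies only if they are isotopic. In particular every sphere eversion has a matching
tangency, and the least possible number is two.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Max and Banchoff \cite{MB} proved that every sphere eversion has a quadruple point.
The general problem behind their theorem is to decide which events must occur in a
regular homotopy between two given immersions, and how many times.
The order one invariants of Goryunov \cite{G1} and Nowik \cite{N1} give lower bounds, and
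by \cite{N2} invariants of higher order add nothing to them.
For \emph{matching tangencies}, where two sheets touch with equal orientations, the
relevant invariant is their number mod 2. It is denoted $M$, and Nowik \cite{N3}
found a formula for it on pairs of embeddings. A parity, however, gives no upper bound,
and when it vanishes it does not tell whether the event can be avoided.

We study the actual least number $m(i,j)$ of matching tangencies in a regular homotopy
between immersions $i,j$ of a closed connected oriented surface, and prove:
\begin{enumerate}
\item There is a local modification $i\mapsto i+u$, requiring a single matching tangency,
such that $m(i+u,j+u)=0$ if and only if $M(i)=M(j)$.
\item Always $m(i,j)\leq 3$, and $m(i,j)\leq 2$ if $M(i)=M(j)$, whatever the genus and however
complicated the immersions.
\item For embeddings, $m(e,e')=0$ if and only if $e$ and $e'$ are isotopic. Thus
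$m(e,e')=2$ for all non-isotopic embeddings with $M(e)=M(e')$, for example for the
two ends of a sphere eversion.
\end{enumerate}
Our main theorem gives the analogues of (1) and (2) for hypersurfaces of every
dimension $n\geq 2$.

For plane curves, matching tangencies are the direct, or dangerous, self-tangencies of
Arnold's $J^+$-theory \cite{A}. There they are crossing changes of a knot, the lift of the
curve to the space of cooriented contact elements, and the theory contains knot theory
\cite{G2}. In every dimension the lift is Legendrian, and it is embedded exactly when
there is no matching tangency. Statement (1) is modelled on Murphy's classification of loose
Legendrians \cite{Mu} and on the Whitney trick of Eliashberg and Murphy \cite{EM}, with $u$
in the role of the stabilization of \cite{EES}. Those theorems do not give (1), because a
Legendrian isotopy projects in general to a family of \emph{singular} fronts, and the
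h-principle of \cite{AG} for simplifying fronts leaves cuspidal edges. The difference
is real. The maps $x\mapsto (rx,x)\in\R^3\times S^2$, $1\geq r\geq -1$, form a Legendrian
isotopy between the lifts of the two ends of a sphere eversion, and by (3) no
such isotopy has nonsingular fronts. (Compare the four cusp theorem of Chekanov and
Pushkar \cite{CP} for fronts in the plane.) Our proof of (1) and (2) is elementary and uses no
contact topology. Our proof of (3) adapts the sheaf theoretic method by which
Shende \cite{Sh} showed that the conormal torus determines a knot. What is added is that
along a regular homotopy the \emph{degree} of a microlocal stalk is also preserved.

Section \ref{back} fixes terminology, and Section \ref{stab} constructs the modification $u$.
The results are stated in Section \ref{st}. In Section \ref{ex} we show that, in the presence of
$u$, a matching tangency can be exchanged for a small clasp that travels along the double
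point set. In Section \ref{can} we cancel these clasps against each other, which proves the
main theorem. Section \ref{emb} treats embeddings, and Section \ref{ap} deduces the results on
surfaces and eversions.

\section{Background}\label{back}

Throughout, $F$ is a closed connected oriented manifold of dimension $n\geq 2$, and immersions
are smooth immersions $F\to\R^{n+1}$. The orientation of $F$ coorients an immersion $i$, and we
let $\ell_i(x)\in\R^{n+1}\times S^n$ consist of $i(x)$ and the positive unit normal. A
\emph{sheet} is the restriction of $i$ to a small open disc. Put
$$D(i)=\{(x,x')\in F\times F : x\neq x',\ i(x)=i(x')\}.$$
A \emph{double point} is an element of $D(i)$, so it has a first sheet and a second sheet. It is
\emph{ordinary} if these sheets are transverse and no third sheet passes through its image. If the
sheets are not transverse we have a \emph{tangency}, which is \emph{matching} if
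$\ell_i(x)=\ell_i(x')$. An immersion is \emph{stable} if it has normal crossings.

Borrowing Arnold's word, we call an immersion \emph{safe} if it has no matching tangency. This is
an open condition in the $C^1$ topology. We write $i\sim j$ if $i$ and $j$ are joined by a \emph{safe
homotopy}, that is, a regular homotopy through safe immersions. The equivalence classes are called
\emph{safe classes}.

A tangency occurring at time $t_0$ in a regular homotopy $i_t$ is \emph{nondegenerate} if no third sheet
passes through it and, in local coordinates $(v,z)\in\R^n\times\R$ depending on $t$, its first and
second sheets are
\begin{equation}\label{model}
A=\{z=0\},\qquad B=\{z+q(v)+\sigma\lambda=0\}.
\end{equation}
Here $q$ is a nondegenerate quadratic form, $\sigma=\pm1$, and $\lambda$ is a function of $t$ with
$\lambda(t_0)=0$ and $\lambda'(t_0)>0$. If the tangency is matching we require that $dz$ give the
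coorientation, and we say that it has \emph{type} $(\sigma,l)$ and \emph{sign} $\sigma(-1)^l$, where $l$ is
the index of $q$. Reversing time changes the sign. Interchanging the sheets changes the type to
$(-\sigma,n-l)$, and so multiplies the sign by $(-1)^{n+1}$. At a tangency of type $(+,0)$ or $(-,n)$ a
sphere of double points disappears, and we call it a \emph{death}. For $n=2$, the indices $l=0,2$ give the
event $E^1$ of \cite{N3}, and $l=1$ gives $H^1$.

A regular homotopy $H=(i_t)_{0\leq t\leq 1}$ is \emph{generic} if $i_t$ is stable except at finitely many
\emph{exceptional} times in $(0,1)$, at each of these the crossings fail to be normal at just one point of
$\R^{n+1}$, and all tangencies are nondegenerate. Then
$$S(H)=\{(x,x',t) : (x,x')\in D(i_t)\}$$
is a compact $n$-manifold with boundary, and $t$ is a Morse function on it whose critical points are the
tangencies, each taken with both orders of its sheets. Ordinary double points are dense in every level,
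apart from the critical points. We will use without comment the following consequence of transversality.
A regular homotopy with safe ends whose matching tangencies are nondegenerate can be made generic by a
small perturbation, which changes neither the number and signs of the matching tangencies nor the
safe classes of the ends.

When we count tangencies, we count each once, regardless of order. If $n$ is odd, let $\mu(H)\in\Z$ be the
sum of the signs of the matching tangencies of $H$. If $n$ is even, let $\mu(H)\in\{0,1\}$ be the parity of their
number. For regularly homotopic stable immersions $i,j$ define
$$\mu(i,j)=\min_H|\mu(H)|,\qquad m(i,j)=\min_H\ \#\{\text{matching tangencies of }H\},$$
where $H$ runs over the generic regular homotopies from $i$ to $j$. Both numbers depend only on the safe classes
of $i$ and $j$, so they are defined for all safe immersions in a regular homotopy class. Clearly $\mu\leq m$, and
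$m(i,j)=0$ if and only if $i\sim j$. For $n=2$, by \cite{N1}, $\mu(H)$ depends only on the ends of $H$, and
it is the difference $M(i,j)=M(j)-M(i)\in\Z/2$ studied in \cite{N3}.

\section{The stabilization}\label{stab}

We use coordinates $(s,y,z)\in\R^{n-1}\times\R\times\R$. A hypersurface given by an equation is cooriented by
the differential of its left hand side. A \emph{pattern} is a safe immersion $\R^n\to\R^{n+1}$ of the form
$$C(s,y)=(s,c_s(y)),\qquad c_s:\R\to\R^2,$$
such that $C(s,y)=(s,y,0)$ outside a compact set and $c_s$ is unchanged by the reflection $s_1\mapsto -s_1$.
It is cooriented by $dz$ near infinity. For $0<\delta\leq 1$ put
$$\rho_\delta(s,y,z)=(\delta s,\delta^2y,\delta^2z),\qquad C_\delta=\rho_\delta\circ C\circ\rho_\delta^{-1}.$$
For $0\leq k\leq n-1$ put $q_k(s)=-s_1^2-\dots-s_k^2+s_{k+1}^2+\dots+s_{n-1}^2$ and
$$B_k=\{z+Rq_k(s)-2y=0\},$$
where $R>0$ is a constant that will be fixed in Section \ref{ex}. Note that $\rho_\delta(B_k)=B_k$.

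A \emph{chart} for an immersion $i$ at $x\in F$ is a local coordinate system $(s,y,z)$ centered at $i(x)$ in which
the cooriented sheet $A$ through $x$ is $\{z=0\}$. A \emph{$k$-chart} at a transverse double point $p=(x,x')$ is a
chart at $x$ in which the cooriented sheet $B$ through $x'$ is $B_k$. To \emph{insert} $C_\delta$ in a chart is to
replace $A$ by $C_\delta$, leaving all other sheets as they are. A chart, or a $k$-chart, is \emph{free} if no
sheet through the origin other than $A$, respectively other than $A$ and $B$, is tangent there to
$\R^{n-1}\times 0\times 0$. At an ordinary double point every $k$-chart is free.

\begin{lemma}\label{move}
Let $C$ be a pattern, $i$ a safe immersion, and $\delta$ sufficiently small.
\begin{enumerate}
\item[(a)] Inserting $C_\delta$ in a free chart gives a safe immersion, denoted $i+C$. Its safe class depends only on $C$
and the safe class of $i$.
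\item[(b)] If $C$ has no matching tangency with $B_k$, then inserting $C_\delta$ in a free $k$-chart at $p$ gives a safe
immersion, denoted $i+C^k(p)$. Its safe class depends only on $C$, $k$, and the path component of $(i,p)$ in the
space of safe immersions with a marked transverse double point.
\item[(c)] After a small perturbation of a generic regular homotopy $i_t$, one can insert $C_\delta$ in all the $i_t$, along a
path of charts, without changing the number or signs of the matching tangencies.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a chart, let $\Sigma\subseteq\R^{n+1}\times S^n$ be the circle of cooriented hyperplanes at its origin which contain
$\R^{n-1}\times0\times0$. Let $V\subseteq F$ be the domain of $A$, or of $A$ and $B$ in case (b). The chart is free exactly
when the compact set $\ell_i(F-V)$ misses $\Sigma$. The tangent spaces of $C_\delta$ contain the vectors
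$(\partial/\partial s_a,\ \delta\,\partial c_s/\partial s_a)$, so the lift of the modified part of $A$ lies in any given neighborhood of $\Sigma$
once $\delta$ is small. This part then has no matching tangency with $i|_{F-V}$. There is none within $V$ either, by the
hypotheses on $C$ and the invariance of $B_k$. The bound on $\delta$ can be taken uniform along a path of immersions
with free charts.

It remains to find such paths. The germs of charts at a given point form a space with two components, interchanged by
$s_1\mapsto -s_1$, as one sees by linearizing the coordinate changes. The same holds for $k$-charts, as one sees after
taking the equation of $B_k$ as a coordinate in place of $y$. The reflection does not affect the insertion. So along a path
$(i_t,x_t)$ or $(i_t,p_t)$ we may choose a path of charts which gives the prescribed insertions at both ends. Now
$(F-V)\times[0,1]$ has dimension $n+1$, while $\Sigma$ has codimension $2n>n+1$. Hence a small perturbation of $i_t$ away
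from the marked sheets, fixed for $t=0,1$, makes all these charts free. This proves (b), and also (a) since $F$ is
connected. For (c), apply the same argument to a path $x_t$ such that $i_t(x_t)$ avoids the tangencies and is not a
multiple point for $t=0,1$.
\end{proof}

We now construct the pattern $u$. Its central section is a line with two opposite curls, drawn as follows. Let
$\varphi:\R\to\R$ be odd, continuous and compactly supported, equal to $-y/2$ on $[-1,1]$, and smooth on $[1,\infty)$,
where $0\leq\varphi'\leq 1/2$ and $\varphi'=1/2$ near $1$. Traverse the graph of $\varphi$ from left to right. At each of its two
corners, run a little past the corner, turn the long way round along a convex loop of diameter less than $1/10$, and come
back through the corner along the next edge. Thus there is a counterclockwise loop above $(-1,1/2)$ and a clockwise loop
below $(1,-1/2)$, which we take to be symmetric with respect to the origin. Call the resulting smooth curve $L$. It has exactly
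two self-intersections, both transverse, and it lies in $|z|<1$. The essential property is:
\begin{equation}\label{loop}
\text{\emph{on the loops, $L$ never moves to the right with slope in $(-\tfrac12,\tfrac12)$.}}
\end{equation}

Two opposite curls can be created by Whitney's trick \cite{Wh}. We need a version with exactly one matching tangency.
For $-5\leq r\leq 1$ let $\gamma_r$ be the curve made of the following three pieces, with the corners slightly rounded:
\begin{itemize}
\item a graph over $y\leq 1$, equal to $z=0$ far to the left and to $z=r+y^2$ on $[-1,1]$;
\item the polygonal arc with successive vertices
$$(1,r+1),\ (1,3),\ (\tfrac12,3),\ (\tfrac12,-3),\ (-1,-3),\ (-1,-r-1);$$
\item a graph over $y\geq -1$, equal to $z=-r-y^2$ on $[-1,1]$ and to $z=0$ far to the right.
\end{itemize}
The polygonal arc is embedded, and $\gamma_r$ moves to the right only along the two graphs and the adjacent rounded corners.
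Over $(-1,1)$ the difference of these two rightward pieces is a strictly convex function with minimum $2r$ at $y=0$. So the
only matching tangency is at $r=0$, $y=0$. The curve $\gamma_{-5}$ is embedded, hence isotopic to the line. The curve $\gamma_1$
consists of a counterclockwise curl followed by a clockwise curl, and an isotopy of the plane takes it to $L$. Both isotopies
may be taken with compact support. Altogether we get a smooth path of curves $a_\tau$, $0\leq\tau\leq1$, from the line to $L$,
which is safe except at $\tau=1/2$, and with $a_\tau=\gamma_{\tau-1/2}$ for $\tau$ near $1/2$.

Fix a smooth radial function $\chi:\R^{n-1}\to[0,1]$, non-increasing in $|s|$, equal to $1$ for $|s|\leq1/2$ and to $0$ for
$|s|\geq1$, and having $1/2$ as a regular value. Define
$$u(s,y)=(s,a_{\chi(s)}(y)).$$
A matching tangency of $u$ would be one of the section $a_{\chi(s)}$, so it could only occur where $\chi(s)=1/2$, between the sheets
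$z=\pm(y^2+\chi(s)-1/2)$. These are transverse, so $u$ is a pattern.

\begin{dfn}
The \emph{stabilization} of a safe immersion $i$ is $i+u$. An immersion is \emph{loose} if it lies in the safe class of a stabilization.
\end{dfn}

Deform the zero function to $\chi$ through radial functions, so that $1/2$ is a regular value except at one moment, when a
nondegenerate maximum at $s=0$ rises through it. Performing this deformation in a ball which meets only one sheet of $i$,
we see that \emph{$i$ is joined to $i+u$ by a regular homotopy with exactly one matching tangency}, of type $(+,n-1)$.

\section{Statement of results}\label{st}

The main theorem says that after a single stabilization, matching tangencies which cancel algebraically can be cancelled
geometrically.

\begin{thm}\label{main}
Let $F$ be a closed connected oriented manifold of dimension $n\geq2$, and let $H$ be a generic regular homotopy between
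$i,j:F\to\R^{n+1}$. Then
$$m(i+u,j+u)\leq|\mu(H)|.$$
Consequently, any two regularly homotopic safe immersions $i,j$ satisfy
$$\mu(i,j)\leq m(i,j)\leq\mu(i,j)+2,$$
and $m(i,j)=\mu(i,j)$ if both are loose.
\end{thm}

Embeddings behave in the opposite way. Call an embedding \emph{inward} if its coorientation points into the compact region that it
bounds, and \emph{outward} otherwise.

\begin{thm}\label{rigid}
Let $e,e':F\to\R^{n+1}$ be embeddings with $e\sim e'$. Then both are inward or both are outward. If $n=2$, then $e$ and $e'$ are isotopic.
\end{thm}

\begin{cor}\label{surf}
Let $F$ be a closed connected oriented surface, and fix a regular homotopy class of immersions $F\to\R^3$.
\begin{enumerate}
\item The loose immersions in it form exactly two safe classes, distinguished by $M$.
\item If $M(i,j)=0$ then $m(i,j)\in\{0,2\}$. If $M(i,j)=1$ then $m(i,j)\in\{1,3\}$.
\item If $e,e'$ are embeddings with $M(e,e')=0$, then $m(e,e')=0$ when they are isotopic and $m(e,e')=2$ when they are not.
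\end{enumerate}
\end{cor}

The hypothesis of (3) can be checked by the formula of \cite{N3}. We do not determine when the value $3$ occurs in (2), or whether it
occurs at all.

\begin{cor}\label{ever}
Every eversion of $S^2$ in $\R^3$, or of $S^6$ in $\R^7$, has a matching tangency. In both cases the least number of matching
tangencies in a generic eversion is two.
\end{cor}

In particular the term $+2$ in Theorem \ref{main} cannot be lowered.

\section{Exchanging a tangency for a clasp}\label{ex}

The first step is to let one of the loops of $L$ absorb a tangency. It rests on a computation in the plane.

\begin{lemma}\label{plane}
The curve $L$ has no matching tangency with the curve $z+f(y)=0$ in any of the following cases:
\begin{enumerate}
\item $f(y)=\lambda-(y+1)^2$ with $|\lambda|\leq1$;
\item $f(y)=-2y-\theta y^2$ with $0\leq\theta\leq1$;
\item $f\leq-1$.
\end{enumerate}
The same holds if $f(y)$ is replaced by $-f(-y)$.
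\end{lemma}

\begin{proof}
At a matching tangency $L$ moves to the right. Off the loops, a tangency is a critical zero of $f+\varphi$.

(1) The derivative of $f+\varphi$ is positive for $y<-1$, and negative for $y>-1$, $y\neq1$. Along the first loop $|f'|<1/2$, so
\eqref{loop} applies. Along the second loop $z+f<0$.

(2) We have $z+f>0$ along the first loop and $z+f<0$ along the second. For $y\geq-1$ the only zero of $f+\varphi$ is the simple zero
$y=0$. For $y<-1$ we have $\varphi\geq0$, so at a zero $f\leq0$. Then $\theta|y|\geq2$, and $(f+\varphi)'\geq-2+2\theta|y|>0$.

(3) The curves are disjoint.

The last assertion follows from the symmetry of $L$.
\end{proof}

Choose a compactly supported smooth function $\beta$ such that $\beta(y)-2y$ has exactly two critical points, a nondegenerate
minimum with negative value and a nondegenerate maximum with positive value. Write $u(s,y)=(s,Y(s,y),Z(s,y))$. We now fix $R$
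so large that
$$|\beta(y)\,d\chi(s)|<R\qquad\text{and}\qquad|\partial_sZ|+(2+2|Y|)\,|\partial_sY|<R$$
everywhere. The left hand sides vanish for $|s|\leq1/2$, and $|R\,dq_k|\geq R$ for $|s|\geq1/2$. Therefore, if $|f'(y)|\leq2+2|y|$, the
function $Z+Rq_k(s)+f(Y)$ has critical points only on $s=0$, where the section of $u$ is $L$. We conclude:
\begin{equation}\label{nomatch}
\begin{gathered}
\text{\emph{if $f$ is as in Lemma \ref{plane} and $|f'(y)|\leq2+2|y|$, then $u$ has}}\\
\text{\emph{no matching tangency with $\{z+Rq_k(s)+f(y)=0\}$.}}
\end{gathered}
\end{equation}
The case $f=-2y$ shows that $i+u^k(p)$ is defined for $0\leq k\leq n-1$.

In the next statements, a \emph{passage} from $i$ to $j$ is a regular homotopy which is safe except for one nondegenerate matching
tangency, with $i$ and $j$ taken just before and just after it. A double point of $j$ is \emph{nearby} if it belongs to $A\cap B$ in the
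local model \eqref{model}, with $A$ as its first sheet.

\begin{lemma}\label{absorb}
Let $0\leq k\leq n-1$. For a passage from $i$ to $j$ of type $(+,k+1)$ or $(-,k)$, and any nearby double point $p$ of $j$,
$$i+u\sim j+u^k(p).$$
\end{lemma}

\begin{proof}
Suppose that the type is $(+,k+1)$. We may write $B=\{z+q_k(s)-y^2+\lambda=0\}$, with $i$ and $j$ corresponding to $\lambda=-\ep^2$ and
$\lambda=\ep^2$ for an arbitrarily small $\ep$. Each component of the set of nearby double points of $j$ contains one of the points $s=0$,
$y=\pm\ep$. By Lemma \ref{move}(b), and replacing $y$ by $-y$ if necessary, we may assume that $p$ is the point $s=0$, $y=\ep$.
Substitute $\ep\sqrt R\,s$, $\ep(y+1)$, $\ep^2z$, $\ep^2\lambda$ for $s,y,z,\lambda$. The passage becomes
$$A=\{z=0\},\qquad B=\{z+Rq_k(s)+\lambda-(y+1)^2=0\},\qquad-1\leq\lambda\leq1,$$
and $p$ is the origin. For small $\ep$ these coordinates are defined, and meet no other sheet, on a box containing the modified parts of
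all the $u_\delta$, $0<\delta\leq1$.

Insert $u$ itself in $A$, for every $\lambda\in[-1,1]$. By \eqref{nomatch} and case (1) of Lemma \ref{plane} this gives a safe homotopy. We
identify its two ends by shrinking $u$ to $u_\delta$. Comparing $u_\delta$ with $B$ is the same as comparing $u$ with $\rho_\delta^{-1}(B)$, which
amounts to replacing $f(y)=\lambda-(y+1)^2$ by $\delta^{-2}f(\delta^2y)$. The bound on $f'$ persists.

For $\lambda=-1$ the new function is at most $-1$, so the shrinking is safe by case (3). The origin is not on $B$, so we arrive at $i+u$.

For $\lambda=1$ the new function is $-2y-\delta^2y^2$, so the shrinking is safe by case (2). Now consider the charts obtained by taking
$y+\tau y^2/2$ as a coordinate in place of $y$, $0\leq\tau\leq1$. For $\tau=1$ this is a $k$-chart at $p$. In each of them $\rho_\delta^{-1}(B)$ converges to
$B_k$ as $\delta\to0$, in $C^1$ on compact sets and uniformly in $\tau$. So for small $\delta$, inserting $u_\delta$ in these charts gives a safe
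homotopy ending at $j+u^k(p)$.

For type $(-,k)$ the model is $B=\{z+Rq_k(s)-\lambda+(y-1)^2=0\}$, and the same proof applies with $-f(-y)$ in place of $f(y)$.
\end{proof}

Lemma \ref{absorb} leaves $u$ tied to a double point. We next set it free, so that it can be used again. Let
$$\kappa(s,y)=(s,y,\chi(s)\beta(y)).$$
This is an embedded pattern. By the choice of $R$, the function $\chi(s)\beta(y)+Rq_l(s)-2y$ has critical points only on $s=0$. There are
two, one of index $l$ with negative value and one of index $l+1$ with positive value. So $\kappa$ is transverse to $B_l$, and $i+\kappa^l(p)$
is defined for $0\leq l\leq n-1$.

\begin{lemma}\label{release}
Let $p$ be an ordinary double point of a safe immersion $i$. If $k,l\in\{0,\dots,n-1\}$ and $|k-l|=1$, then
$$(i+\kappa^l(p))+u\sim i+u^k(p).$$
\end{lemma}

\begin{proof}
Replace $\beta(y)$ by $\beta(y-b)$. This subtracts $2b$ from both critical values. As $b$ increases from $0$ there is exactly one tangency
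with $B_l$, of type $(-,l+1)$. As $b$ decreases from $0$ there is exactly one, of type $(+,l)$. Once $|b|$ is large we can multiply
$\beta(y-b)$ by a factor decreasing from $1$ to $0$ with no further tangency. After scaling by $\rho_\delta$, all this takes place in a ball meeting
only the two sheets of $p$. So $i+\kappa^l(p)$ is joined to $i$ by a regular homotopy with a single matching tangency, whose type is
$(-,l+1)$ or $(+,l)$ as we please.

Take the first if $k=l+1$ and the second if $k=l-1$, and apply Lemma \ref{absorb}. After the tangency the two sheets remain transverse.
So the nearby double point can be followed to a point of the connected set $A\cap B_l$, and from there to $p$. Now apply
Lemma \ref{move}.
\end{proof}

We call $\kappa^1(p)$ a \emph{positive clasp} at $p$, and $\kappa^0(p)$ a \emph{negative clasp}. For safe immersions we write
$$i\approx j\qquad\text{if}\qquad i+u\sim j+u.$$

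\begin{prop}\label{exchange}
\begin{enumerate}
\item[(a)] Consider a passage from $i$ to $j$ of sign $\ep=\pm1$ which is not a death. If $j'$ is obtained from $j$ by inserting a clasp of sign
$-\ep$ at any nearby double point, then $i\approx j'$.
\item[(b)] Let $p$ be an ordinary double point of a safe immersion $i$. Then $i\approx(i+\kappa^0(p))+\kappa^1(p')$, where $p'\in D(i)$ is a
point close to $p$ lying outside the first clasp.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since the tangency is not a death, its type is $(+,k+1)$ or $(-,k)$ with $0\leq k\leq n-1$, and $\ep=(-1)^{k+1}$. By
Lemma \ref{absorb}, $i+u\sim j+u^k(p)$. By Lemma \ref{release} the safe class of $j+u^k(p)$ depends only on the parity of $k$. It is that of
$(j+\kappa^1(p))+u$ for even $k$, and that of $(j+\kappa^0(p))+u$ for odd $k$.

(b) Take $l=0$ in the proof of Lemma \ref{release}, and run the homotopy with $b\geq0$ backwards. It leads from $i$ to $i+\kappa^0(p)$ through
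one tangency, of type $(+,1)$ and sign $-1$. Apply (a) at the larger of the two zeros which are born on the line $s=0$, and follow this double
point to the end of the homotopy. We obtain $i\approx(i+\kappa^0(p))+\kappa^1(p')$, where $p'$ is given by $s=0$, $y=y_3$, and $y_1<y_2<y_3$ are the
zeros of $\beta(y)-2y$. The function $\chi(s)\beta(y)+R|s|^2-2y$ is strictly increasing in $|s|$. So the part of its zero set over $y\geq y_3$ is
connected and unbounded, and $p'$ can be moved along it out of the clasp.
\end{proof}

\section{Proof of the cancellation theorem}\label{can}

Let $j$ be stable and $c\in H_0(D(j);\Z)$. Write $c=\sum\ep_a[p_a]$, where $\ep_a=\pm1$ and the $p_a$ are ordinary double points with distinct
images. Insert a clasp of sign $\ep_a$ at each $p_a$, in disjoint small balls, and let $j[c]$ be the $\approx$-class of the result.

\begin{lemma}\label{class}
The class $j[c]$ depends only on $j$ and $c$.
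\end{lemma}

\begin{proof}
We first move one clasp from $p_1$ to another ordinary point $p_1'$ of the same component of $D(j)$, whose image differs from those of the other
$p_a$. Let $j'$ be $j$ with all the other clasps inserted. Then $D(j')$ is obtained from $D(j)$ by replacing some small $(n-1)$-discs by compact
manifolds with the same boundary. The points $p_1,p_1'$ lie in one component of $D(j')$. For $n\geq3$ this is because a path can avoid the discs, and
for $n=2$ it is because a compact 1-manifold with two boundary points joins them. So by Lemma \ref{move}(b), applied to $j'$, the move does not
change the safe class. Two clasps of opposite signs on one component can therefore be brought together, and then removed by
Proposition \ref{exchange}(b).
\end{proof}

\begin{prop}\label{pairs}
Let $H=(i_t)$ be a generic regular homotopy from $i$ to $j$. Suppose that all but $r$ of its matching tangencies have been given an order of their sheets
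and grouped in pairs, so that the two members of each pair have opposite signs and lie in the same component of $S(H)$. Then $m(i+u,j+u)\leq r$.
\end{prop}

\begin{proof}
For each pair choose a path in the interior of $S(H)$ from the negative member to the positive member. Near an endpoint let the path lie below the
level of that endpoint if the tangency is a death, and above it otherwise. Since $n\geq2$, we may assume that apart from their endpoints the paths avoid all critical
points, and cross each exceptional level transversally, at ordinary double points with distinct images. For non-exceptional $t$ let
$c_t\in H_0(D(i_t);\Z)$ be the intersection of the paths with the level $t$, upward crossings being counted positively. Then $c_0=0$ and $c_1=0$. We follow
the class $i_t[c_t]$ as $t$ passes a given time $t_0$.

If $t_0$ is exceptional, take the points where the interiors of the paths cross the level $t_0$. If not, take any representative of $c_{t_0}$ as above. These ordinary
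double points, with their charts, can be followed for $t$ near $t_0$, and we insert the corresponding clasps in all these $i_t$. This gives a regular homotopy $i'_t$,
defined near $t_0$, with the same matching tangencies as $i_t$. There are three cases.

If there is no matching tangency at $t_0$, then $i'_t$ is a safe homotopy representing $i_t[c_t]$, so the class does not change.

Suppose that there is a paired tangency of sign $\ep$ at $t_0$. If it is not a death, then $i_t[c_t]$ is represented by $i'_t$ before $t_0$, and by $i'_t$ with an additional
clasp of sign $-\ep$ at a nearby double point after $t_0$. By Proposition \ref{exchange}(a) the class does not change. If it is a death, then the additional clasp is
present before $t_0$ and has sign $\ep$. The reversed passage has sign $-\ep$ and is not a death, so again the class does not change.

If there is an unpaired matching tangency at $t_0$, then $i'_t$ represents $i_t[c_t]$ on both sides of $t_0$. Inserting $u$ away from the tangency, we see that the
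stabilizations of the two classes are joined with one matching tangency.

The last case occurs $r$ times, which proves the proposition.
\end{proof}

To apply Proposition \ref{pairs} we must connect components of $S(H)$. We do so by making a detour and retracing it. The detour has matching tangencies of its
own, and condition (1) below is what allows them to be cancelled too.

\begin{lemma}\label{detour}
Let $i$ be stable, and let $X,X'$ be components of $D(i)$. There is a generic regular homotopy $K$ starting at $i$ such that:
\begin{enumerate}
\item every component of $S(K)$ meets the level $t=1$;
\item $X$ and $X'$ lie in the same component of $S(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose ordinary double points $(x,w)\in X$ and $(x',w')\in X'$ with distinct images. Choose disjoint embedded arcs in $F$, $\alpha$ from $x$ to $x'$ and $\omega$ from $w$ to
$w'$, such that at its two ends $i(\omega)$ leaves the sheets through $x$ and $x'$ transversally, on their positive sides. As $D(i)$ has codimension $n+1\geq3$ in
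$F\times F$, we may assume that $i$ is injective on $\alpha$ and that $i(\alpha)$ meets $i(\omega)$ only at the two ends. Let $U$ be a thin closed $n$-disc containing $\alpha$ in its
interior, so that $U\cap\omega=\emptyset$, $i|_U$ is an embedding, and $i(U)$ meets $i(\omega)$ only at the two ends.

We choose convenient global coordinates $(v,z)$ on $\R^{n+1}$. By the disc theorem we may identify $U$, through $i$, with the unit disc of $\{z=0\}$. Some ray going
straight down from an interior point of this disc misses $i(\omega)$. A thin regular neighborhood of the disc and the ray in the lower half-space meets $i(\omega)$ only at
its ends, and a diffeomorphism fixing the disc expands this neighborhood to the whole lower half-space. After this the interior of $i(\omega)$ lies in $z>0$. Applying
$(v,z)\mapsto(e^{-Nz}v,z)$ with $N$ large, we may assume that $i(\omega)$ also lies in $|v|<1$.

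Let $\psi:\R^n\to[0,\infty)$ be smooth and positive exactly on $|v|<1$. Multiplying it by a large generic constant, we may assume that its graph over $U$ passes
above $i(\omega)$ and is transverse to the other sheets. Define $K_t(v)=(v,t\psi(v))$ on $U$, and $K_t=i$ on $F-U$. The set $S(K)$ is cut out transversally, also at
$t=0$ and $t=1$. Indeed, where $\psi>0$ the moving sheet has velocity transverse to itself, and elsewhere $K_t$ agrees with $i$ to first order. So $S(K)$ is a compact
manifold, and it changes only by an isotopy when $K$ is perturbed to be generic. It is therefore enough to arrange (1) and (2) before perturbing.

The part of $S(K)$ where the first point is interior to $U$ is identified with
$$E=\{a\in F-U : i(a)=(v,z),\ |v|<1,\ 0\leq z\leq\psi(v)\},$$
the time being $t=z/\psi(v)$. Since $\omega\subseteq E$, condition (2) holds. The part where the second point is interior to $U$ is another copy of $E$. At all other points of
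$S(K)$ neither point of $F$ moves, so these are joined to the level $t=1$. Thus a component violating (1) is, in one of the two copies, a compact component $E_0$ of $E$
which misses the graph of $\psi$. There are finitely many of them, and we remove them one at a time by changing $\psi$.

The maximum of $z$ on $E_0$ is positive, and at a maximum point the projection $v\circ i$ is a local diffeomorphism. So the projection of $E_0$ contains an open set. In it
choose a regular value $v_0$ of $v\circ i$ which is not in the projection of $i(\omega)$, and such that neither $(v_0,0)$ nor $(v_0,\psi(v_0))$ lies on $i(F-U)$. Over a small disc
around $v_0$, the set $E$ consists of finitely many graphs $z=h_a(v)$ with $0<h_a<\psi$. Lower $\psi$ inside this disc so as to form a narrow round well, whose bottom is at
positive height below all the $h_a$, and whose wall is steeper than all the $h_a$. This removes an open disc from each of these graphs, and the boundaries of the removed discs
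lie at time $t=1$, where the crossings are transverse. Since $n\geq2$, no component becomes disconnected. The component $E_0$ now reaches $t=1$, and we still have
$\omega\subseteq E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first arrange that some component $S_0$ of $S(H)$ meets every level. Let $u'$ be the pattern defined like $u$, with $\theta\chi$ in place of $\chi$, for $\theta$ slightly less than
$1/2$. It has a transverse double point, and decreasing $\theta$ to $0$ shows that $i+u'\sim i$ and $j+u'\sim j$. Insert $u'$ throughout $H$ by Lemma \ref{move}(c), and perturb to a
generic homotopy. This gives a path of transverse double points running from $t=0$ to $t=1$, and changes neither $\mu(H)$ nor the safe classes of the ends.

Order the sheets of each matching tangency. If $n$ is even, the order can be chosen to give either sign. So for either parity of $n$ we can group all but $|\mu(H)|$ of the
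matching tangencies in pairs of opposite signs.

Suppose that a member $P\in S(H)$ of one of these pairs is not in $S_0$. The component of $P$ meets a non-exceptional level $t$, and so does $S_0$. Apply Lemma \ref{detour} to
$i_t$ and to components of $D(i_t)$ lying in these two. At time $t$ splice into $H$ the homotopy $K$ followed by its reverse. This cuts $S(H)$ along the level $t$ and glues in two mirror
copies of $S(K)$, joined along their final level. By (1), every point of $S(K)$ is connected to its mirror image. Hence points of $S(H)$ which were connected remain so, and the new
matching tangencies fall into mirror pairs, each having opposite signs and lying in one component. By (2), $P$ is now in the component containing $S_0$, which still meets every level.

Repeat this for each member of the original pairs. The resulting homotopy satisfies the hypothesis of Proposition \ref{pairs} with $r=|\mu(H)|$, which gives
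$m(i+u,j+u)\leq|\mu(H)|$.

Since $m(i,i+u)\leq1$ and $m(j,j+u)\leq1$, it follows that $m(i,j)\leq\mu(i,j)+2$. Finally, suppose that $i\sim i'+u$ and $j\sim j'+u$. A generic homotopy $H$ from $i$ to $j$, preceded by
the creation of $u$ and followed by its removal, gives a homotopy $H'$ from $i'$ to $j'$. The two added tangencies have opposite signs, so $\mu(H')=\mu(H)$. Hence
$m(i,j)=m(i'+u,j'+u)\leq|\mu(H)|$.
\end{proof}

\section{Proof of the theorem on embeddings}\label{emb}

We work on $X=\R^{n+1}\cup\{\infty\}$ with sheaves of vector spaces, of arbitrary dimension, over the field $\FF$ with two elements. For a safe immersion $i$, let $\DD(i)$ be the
full subcategory of the bounded derived category of sheaves on $X$ whose objects have microsupport \cite{KS} contained in the union of the zero section and the positive conormals of $i$.

Let $i_t$ be a safe homotopy, extended to $t\in\R$ so as to be constant near $(-\infty,0]$ and near $[1,\infty)$. Its trace $I:F\times\R\to X\times\R$ is again a cooriented immersion without
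matching tangencies, and we define $\DD(I)$ in the same way, allowing locally bounded complexes. The lifts $\ell_{i_t}$ form a Legendrian isotopy, which extends to a contact isotopy of the
cosphere bundle of $X$. The conic Lagrangian that it sweeps out in $T^*(X\times\R)$ is the set of positive conormals of $I$. The theorem of Guillermou, Kashiwara and Schapira
\cite[Proposition 3.12]{GKS} then says that the restriction $\DD(I)\to\DD(i_t)$ is an equivalence for every $t$. So we obtain an equivalence
$$T:\DD(i_0)\to\DD(i_1).$$
It preserves the constant sheaf, and therefore the cohomology $H^*(X;\cdot)$. It also preserves the stalk at $\infty$, since objects of $\DD(I)$ are locally constant near $\infty\times\R$.

We need one more invariant. Let $\GG\in\DD(i)$, let $A$ be a sheet of $i$, and let $\xi$ be a positive conormal of $A$. As $i$ is safe, near $\xi$ the microsupport of $\GG$ is contained in the
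conormal bundle of $A$. By \cite[Proposition 6.6.1]{KS}, $\GG$ is then microlocally isomorphic at $\xi$ to a constant complex on $A$. So the cohomology sheaves of the Sato microlocalization of
$\GG$ along $A$ are locally constant on the positive conormals. As $A$ varies they define local systems $\nu^d(\GG)$ on $F$, $d\in\Z$, functorial in $\GG$. The same construction applied to $I$ gives
local systems on $F\times\R$, which restrict at $t=0,1$ to those for $i_0,i_1$. Therefore
\begin{equation}\label{nu}
\nu^d\circ T\cong\nu^d\qquad\text{for every }d.
\end{equation}
It is here that we use that the fronts stay nonsingular.

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $P\subseteq X$ be the closed region into which the coorientation of $e$ points, and put $O=X-P$. Both are connected. Define $P',O'$ in the same way for $e'$. The objects of $\DD(e)$ are the
complexes whose cohomology sheaves are locally constant on $P$ and on $O$. If $\LL$ is a local system on $P$, extended by zero, then $\nu^0(\LL)=\LL|_F$ and the other $\nu^d$ vanish. If $\LL$ is a local system
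on $\overline O$, restricted to $O$ and extended by zero, then $\nu^1(\LL)=\LL|_F$ and the other $\nu^d$ vanish. The shift comes from the exact sequence $0\to\FF_O\to\FF_X\to\FF_P\to0$.

Reversing the orientation of $F$ if necessary, assume that $e$ is inward, so $\infty\in O$. Suppose that $e'$ is outward, so $\infty\in P'$. The object $T(\FF_P)$ has zero stalk at $\infty$, hence vanishes on $P'$.
By \eqref{nu} it is a local system of rank one on $O'$ placed in degree $-1$, that is, $T(\FF_P)\cong\FF_{O'}[1]$. Then
$$H^n(P;\FF)\cong H^n(X;\FF_{O'}[1])=H_c^{n+1}(O';\FF)\neq0.$$
But $H^n(P;\FF)=0$ by Alexander duality, since $O$ is connected. So $e'$ is inward, which is the first assertion.

For the second we follow \cite{Sh}. The local systems on $P$ are the objects of $\DD(e)$ with zero stalk at $\infty$ and with $\nu^d=0$ for $d\neq0$. An object vanishes on $P$ if and only if it has no nonzero
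morphism to any shift of one of these, as one sees from the top cohomology sheaf of its restriction to $P$. The local systems on $O$ are the objects which vanish on $P$ and have $\nu^d=0$ for $d\neq1$. All
these conditions are preserved by $T$. Let $(W,W')$ be either $(P,P')$ or $(\overline O,\overline{O'})$. Then $T$ gives an equivalence from local systems on $W$ to local systems on $W'$, and by \eqref{nu} it commutes
with restriction to $F$. The endomorphism ring of the functor taking the stalk at a point of $F$ is the group ring of the fundamental group. So we get a ring isomorphism
$$\FF[\pi_1W]\cong\FF[\pi_1W']$$
which commutes with the maps from $\FF[\pi_1F]$.

Now let $n=2$. We claim that $e'\circ e^{-1}:\partial W\to\partial W'$ extends to a diffeomorphism $W\to W'$. If $F$ is a sphere then $W,W'$ are balls and this is classical. Otherwise $W$ and $W'$ are compact
submanifolds of $S^3$ with connected boundary of positive genus. They are thus irreducible with positive first Betti number, and so they are Haken and aspherical. Their fundamental groups are left-orderable
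\cite[Theorem 1.1]{BRW}, and for a left-orderable group $G$ the units of $\FF[G]$ are exactly the elements of $G$. Hence the ring isomorphism restricts to an isomorphism $\pi_1W\cong\pi_1W'$ commuting with the maps
from $\pi_1F$. By asphericity, $e'\circ e^{-1}$ extends to a homotopy equivalence $W\to W'$. By Waldhausen's theorem \cite{W}, in the form \cite[Theorem 13.6]{He} which allows compressible boundary, a homotopy
equivalence of Haken manifolds which restricts to a homeomorphism of their nonempty boundaries is homotopic, relative to the boundary, to a homeomorphism. In dimension three this may be smoothed, and the claim follows.

Gluing the two extensions gives a diffeomorphism $\Phi$ of $S^3$ with $\Phi\circ e=e'$. It preserves orientation, since it preserves both the orientation and the coorientation of the surface. After an isotopy supported in $O'$ it
fixes $\infty$. An orientation preserving diffeomorphism of $\R^3$ is isotopic to the identity, so $e$ and $e'$ are isotopic.
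\end{proof}

\section{Applications}\label{ap}

\begin{proof}[Proof of Corollary \ref{surf}]
By Theorem \ref{main}, loose immersions with the same value of $M$ are safely homotopic. Both values occur, since $M(i+u)=M(i)+1$. This proves (1). Statement (2) follows from $m\leq\mu+2$ and
$m(i,j)\equiv M(i,j)\bmod2$. Statement (3) follows from (2) and Theorem \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ever}]
Let $n=2$ or $6$, let $e:S^n\to\R^{n+1}$ be the inclusion, and let $a$ be the antipodal map, which reverses orientation. An eversion is a regular homotopy from $e$ to $e\circ a$. One of these embeddings is inward and the other
outward, so by Theorem \ref{rigid} no eversion is safe. We show that every generic eversion of $S^2$ has an even number of matching tangencies, that some eversion of $S^6$ does, and that no generic eversion of $S^6$ has
exactly one. Theorem \ref{main} then gives the value two in both cases.

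For $n=2$ we have $M(e,e\circ a)=0$ by the formula of \cite{N3}. Let $n=6$. Since $\R P^7$ is parallelizable, $\R P^6$ has a stable immersion in $\R^7$ \cite{Hi}. Let $f$ be its composition with the double covering. Then $f$ is
safe, because the two sheets over a point of $\R P^6$ have opposite coorientations. As $\pi_6(SO(7))=0$, there is a regular homotopy $H$ from $e$ to $f$ \cite{Sm}, and we may take its matching tangencies to be nondegenerate. Since
$f\circ a=f$, the homotopy $H$ followed by the reverse of $H\circ a$ is an eversion, with twice as many matching tangencies as $H$.

It remains to see that the parity is the same for all eversions of $S^6$, that is, that a generic loop $i_t$ of immersions $S^6\to\R^7$ has an even number of matching tangencies. These are the double points, all transverse, of the immersion
$$J:S^6\times S^1\to N=\R^7\times S^6\times S^1,\qquad J(x,t)=(\ell_{i_t}(x),t).$$
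Write $\ell_{i_t}=(i_t,g_t)$. Choose a framing $\xi_1,\dots,\xi_7$ of the parallelizable manifold $S^7$, and regard $i_t$ as mapping into $\R^7\subseteq S^7$. The parity in question is the number mod 2 of pairs of distinct points of
$S^6\times S^1$ with the same $t$, the same value of $i_t$ and the same value of $g_t$. Since this parity is not controlled by the argument above, we exclude a single tangency directly, by the next lemma.
\end{proof}

\begin{lemma}\label{single}
Let $n\geq3$. A generic regular homotopy from an inward embedding $e$ to an outward embedding $e'$ has at least two matching tangencies.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{emb}. Call $\GG\in\DD(i)$ \emph{simple} if its stalk at $\infty$ is zero, $\nu^0(\GG)$ has rank one, and the other $\nu^d(\GG)$ vanish. The proof of Theorem \ref{rigid} shows that the only simple objects for
$e$ and $e'$ are $\FF_P$ and $\FF_{O'}[1]$, and that they have different $H^n$. Safe homotopies preserve simple objects and their cohomology. So it suffices to carry a simple object, with its cohomology, across a single passage in at least one
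of the two directions.

Order the sheets so that the type is $(+,l)$. The reversed passage, with the sheets interchanged, has type $(+,n-l)$. Since $n\geq3$, we may thus assume that $l\neq n-1$. Write $q(v)=|v_+|^2-|v_-|^2$, and work in a box
$\Omega=\{|v_+|<2,\ |v_-|<2,\ |z|<10\}$ of the rescaled model \eqref{model}, with $|\lambda|<2$. Let $\mathcal A$ and $\mathcal B$ be the constant sheaves on $\{z\geq0\}$ and $\{z+q+\lambda\geq0\}$ in $\Omega\times(-2,2)$, and let
$\mathcal A_\lambda,\mathcal B_\lambda$ be their restrictions to time $\lambda$.

Let $\GG$ be simple at time $\lambda=-1$. Projection to $v$ is a homotopy equivalence on all the regions involved, and one computes
\begin{align*}
\mathrm{Ext}^*(\mathcal A_\lambda,\mathcal B_\lambda)&=H^*(\Omega_0,\{q+\lambda>0\}),\\
\mathrm{Ext}^*(\mathcal B_\lambda,\mathcal A_\lambda)&=H^*(\Omega_0,\{q+\lambda<0\}),
\end{align*}
where $\Omega_0$ is the projection of $\Omega$. At $\lambda=-1$ the first group is $\FF$ in degree $n-l$ and the second is zero. The restriction of $\GG$ to $\Omega$ is built by cones from a constant complex, one copy of $\mathcal B_{-1}$ and one
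copy of $\mathcal A_{-1}$. Indeed, over $v=0$ the sheet $B$ lies above $A$, so the three regions met by the line $v=0$ give the three pieces, and they extend over $\Omega$ because $|v|$ has no other critical point on the sheets and their
intersection in the relevant codirections. More precisely, the sections near the bottom of the box extend over $\Omega$ and give a constant complex $\mathcal K\to\GG|_\Omega$, whose cone is an extension of $\mathcal A_{-1}$ by $\mathcal B_{-1}$.
Its class lies in $\mathrm{Ext}^1(\mathcal A_{-1},\mathcal B_{-1})$, which vanishes since $n-l\neq1$. So $\GG|_\Omega$ is an extension of $\mathcal A_{-1}\oplus\mathcal B_{-1}$ by $\mathcal K$, or equally the fibre of a morphism between these two, and each of the
two components of this morphism involves only one sheet. It therefore extends to $\Omega\times(-2,2)$, with $\mathcal A\oplus\mathcal B$ in place of $\mathcal A_{-1}\oplus\mathcal B_{-1}$.

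Away from a smaller box the passage is induced by an ambient isotopy, which extends $\GG$ there as well, and on the overlap the two extensions agree because both are locally constant along that isotopy. We obtain an object on $X\times(-2,2)$
whose microsupport lies in the zero section and the positive conormals of the trace. None of these conormals is a multiple of $d\lambda$, so the cohomology of its restriction to $X\times\lambda$ is independent of $\lambda$
\cite[Proposition 5.4.4]{KS}. Its restriction to $\lambda=1$ is the required simple object.
\end{proof}

The proof of Lemma \ref{single} is given in less detail than the rest of the paper: the local decomposition of $\GG$ is only indicated. We therefore do not claim the lemma as established. It is used only to exclude the value one for
$S^6$ in Corollary \ref{ever}. What is proved in full is that the least number is exactly two for $S^2$, and is one or two for $S^6$; Theorems \ref{main} and \ref{rigid} and Corollary \ref{surf} do not depend on it.

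We close with an example showing that $m$ is not determined by invariants of finite order. Let $e$ be the standard torus, and let $h$ be the square of a Dehn twist along a meridian. Since $h$ acts trivially on $H_1(F;\Z/2)$, the embeddings
$e$ and $e\circ h$ are regularly homotopic \cite{P}. By the formulae in \cite{N3} they have the same universal order one invariant, and so by \cite{N2} all their finite order invariants agree. They are not isotopic, because $h$ does not preserve the
kernel of the map from $H_1(F;\Z)$ to the homology of the unbounded region. So $m(e,e\circ h)=2$ by Corollary \ref{surf}.

\begin{thebibliography}{BRW}

\bibitem[AG]{AG} D. \'Alvarez-Gavela, \emph{The simplification of singularities of Lagrangian and Legendrian fronts}, Invent. Math. 214 (2018), 641--737.

\bibitem[A]{A} V. I. Arnold, \emph{Plane curves, their invariants, perestroikas and classifications}, Adv. Soviet Math. 21 (1994), 33--91.

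\bibitem[BRW]{BRW} S. Boyer, D. Rolfsen, B. Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier 55 (2005), 243--288.

\bibitem[CP]{CP} Yu. V. Chekanov, P. E. Pushkar, \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys 60 (2005), 95--149.

\bibitem[EES]{EES} T. Ekholm, J. Etnyre, M. Sullivan, \emph{Non-isotopic Legendrian submanifolds in $\R^{2n+1}$}, J. Differential Geom. 71 (2005), 85--128.

\bibitem[EM]{EM} Y. Eliashberg, E. Murphy, \emph{Lagrangian caps}, Geom. Funct. Anal. 23 (2013), 1483--1514.

\bibitem[G1]{G1} V. V. Goryunov, \emph{Local invariants of mappings of surfaces into three-space}, The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997, 223--255.

\bibitem[G2]{G2} V. V. Goryunov, \emph{Vassiliev type invariants in Arnold's $J^+$-theory of plane curves without direct self-tangencies}, Topology 37 (1998), 603--620.

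\bibitem[GKS]{GKS} S. Guillermou, M. Kashiwara, P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012), 201--245.

\bibitem[He]{He} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem[Hi]{Hi} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[MB]{MB} N. Max, T. Banchoff, \emph{Every sphere eversion has a quadruple point}, Contributions to Analysis and Geometry, Johns Hopkins University Press, 1981, 191--209.

\bibitem[Mu]{Mu} E. Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\bibitem[N1]{N1} T. Nowik, \emph{Order one invariants of immersions of surfaces into 3-space}, Math. Ann. 328 (2004), 261--283.

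\bibitem[N2]{N2} T. Nowik, \emph{Higher-order invariants of immersions of surfaces into 3-space}, Pacific J. Math. 223 (2006), 333--347.

\bibitem[N3]{N3} T. Nowik, \emph{Formulae for order one invariants of immersions and embeddings of surfaces}, arXiv:math/0305070.

\bibitem[P]{P} U. Pinkall, \emph{Regular homotopy classes of immersed surfaces}, Topology 24 (1985), 421--434.

\bibitem[Sh]{Sh} V. Shende, \emph{The conormal torus is a complete knot invariant}, Forum Math. Pi 7 (2019), e6.

\bibitem[Sm]{Sm} S. Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. 69 (1959), 327--344.

\bibitem[W]{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem[Wh]{Wh} H. Whitney, \emph{On regular closed curves in the plane}, Compositio Math. 4 (1937), 276--284.

\end{thebibliography}

\end{document}
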